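\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\flow}{\mathrm{flow}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\WJ}{\textnormal{\textsc{Join}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}
\title{Optimal Space for Counting Subgraphs and Joins in Data Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much space is needed to approximate the number $\#H$ of copies
of a fixed graph $H$ in a stream of $m$ edges. The best general result so
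far, by Fichtenberger and Peng [PODS 2022], uses three passes and
$\tilde O(m^{\rho(H)}/(\epsilon^2\#H))$ space, where $\rho(H)$ is the
fractional edge-cover number. We improve both the passes and the space, in
the turnstile model.
\begin{itemize}
\item Two passes suffice for the same space and every $H$. This answers a
question of Fichtenberger and Peng. One pass does not suffice.
\item For every $H$ we give a constant-pass algorithm whose space exponent
is the value of an explicit linear program. Up to
$\poly(\log n,1/\epsilon)$ factors, it is optimal over the whole range of
$\#H$ whenever $H$ is a core. For colored copies, that is, for estimating
the size of a join of binary relations, it is optimal for every $H$.
\item For cliques and odd cycles on $k$ vertices, the optimal space is
$\min\{m,\ m^{(k+1)/4}/\sqrt{\#H},\ m^{k/2}/\#H\}$ up to the same factors,
and two passes attain it. For $k\ge4$ this improves both the known upper
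bound and the known lower bound by polynomial factors.
\end{itemize}
The algorithms with improved space come from a pass-preserving
transformation of approximate counting into exact evaluation of joins with
prescribed relation sizes.
\end{abstract}

\section{Introduction}
Counting the copies of a small pattern $H$ in a large graph $G$ is a basic
task in network analysis. Its colored version is the problem of estimating
the size of a database join. We consider both when the input is a stream in
arbitrary order that may be read a constant number of times. Our algorithms
work in the \emph{turnstile} setting, where edges are inserted and deleted.
Our lower bounds hold already for \emph{insertion-only} streams.

Let $G$ have $n$ vertices and $m$ edges, and let $\#H$ be the number of
copies of $H$ in $G$. The following results on $(1\pm\epsilon)$-approximation
apply to an arbitrary $H$.
\begin{enumerate}
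\item Kane et al.~\cite{KMSS12} gave a one-pass algorithm. If $H$ has
minimum degree at least two, its space is
$\tilde O(m^{|E(H)|}/(\epsilon\#H)^2)$.
\item Bera and Chakrabarti~\cite{BC17} used two passes and
$\tilde O(m^{\beta(H)}/(\epsilon^2\#H))$ space, where $\beta(H)$ is the
integral edge-cover number.
\item Assadi, Kapralov and Khanna~\cite{AKK19} replaced $\beta(H)$ by the
fractional edge-cover number $\rho(H)$, using more passes. Fichtenberger and
Peng~\cite{FP22} reached this space with three passes in the turnstile
setting, and asked whether two are enough. To our knowledge theirs is still
the best general result; see the discussion in~\cite{LNP26b}.
\end{enumerate}
More is known for particular patterns. We suppress the dependence on
$\epsilon$.

\paragraph{Triangles.} The multi-pass complexity is
$\tilde\Theta(\min\{m/\sqrt{\#K_3},\ m^{3/2}/\#K_3\})$ \cite{MVV16,BC17}.

\paragraph{Cycles.} For $C_4$, L\"uderssen, Neumann and Peng~\cite{LNP26a}
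recently matched the lower bound $\Omega(m/\sqrt{\#C_4})$ of~\cite{MV20}.
For odd $k\ge5$, the known upper bound is $\tilde O(m^{k/2}/\#C_k)$. There
is a lower bound
$\Omega(\min\{m^{k/2}/\#C_k,\ m/(\#C_k)^{1/(k-1)}\})$~\cite{BC17}, and
linear space is needed when the count is small~\cite{KMPV19}.

\paragraph{Cliques.} For $k\ge4$, the known bounds are
$\tilde O(m^{k/2}/\#K_k)$ and
$\Omega(\min\{m^{k/2}/\#K_k,\ m/(\#K_k)^{1/(k-1)}\})$~\cite{BC17}. For
example, when $\#K_4=m$ they leave the range from $m^{2/3}$ to $m$ open.

\subsection{Our results}
Throughout, $H=(V_H,E_H)$ is a fixed graph with $V_H=[k]$, at least two
edges and no isolated vertices. As is customary, an algorithm is given an
upper bound $m$ on the number of edges and a lower bound $L$ on the count,
with $1\le L\le m^{\rho(H)}$. Logarithms are binary.

Our first result answers the question from~\cite{FP22}.

\begin{theorem}\label{thm:two}
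For every $H$ there is a $2$-pass turnstile algorithm that
$(1\pm\epsilon)$-approximates $\#H$ with high probability using
$O(m^{\rho(H)}\log^2 n/(\epsilon^2L))$ bits.
\end{theorem}

One pass is not enough: for triangles and $L=m$ it requires $\Omega(m)$
bits~\cite{BOV13}, whereas $m^{\rho(K_3)}/L=\sqrt m$.

The bound $m^{\rho(H)}/L$ is not optimal in general. To state the right one,
say that a path in $H$, possibly a single vertex, \emph{meets} an edge if
they share a vertex. For edges $e\ne f$, let $\PP_{ef}$ be the set of paths
that meet both.

\begin{definition}\label{def:S}
$\log S_H(m,L)$ is the maximum, over distinct $e,f\in E_H$, of the following
linear program in variables $x_v\ge0$ $(v\in V_H)$ and $w_P\ge0$
$(P\in\PP_{ef})$:
\[
\begin{array}{ll}
\text{maximize}&\sum_P w_P\\[3pt]
\text{subject to}&x_u+x_v+\sum_{P\text{ meets }uv}w_P\le\log m
\quad\text{for all }uv\in E_H,\\[3pt]
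&\sum_v x_v\ge\log L.
\end{array}
\]
\end{definition}

An \emph{$H$-join} consists of a relation $R_g\subseteq[n]^2$ with at most
$m$ pairs for each $g\in E_H$. Its \emph{size} is the number of
$\phi\in[n]^k$ with $\phi(g)\in R_g$ for all $g$, where
$\phi(uv)=(\phi_u,\phi_v)$ for $u<v$. The graph $H$ is a \emph{core} if every
homomorphism from $H$ to itself is an automorphism. Cliques, odd cycles and
almost all graphs are cores~\cite{HN04}. The following is our main result.

\begin{theorem}\label{thm:main}
Let $H$ be arbitrary.
\begin{enumerate}
\item Both $\#H$ and the size of an $H$-join can be
$(1\pm\epsilon)$-approximated with high probability in at most $|E_H|$
turnstile passes, using $S_H(m,L)\cdot\poly(\log n,1/\epsilon)$ bits.
\item Every $p$-pass insertion-only algorithm that $(1\pm\frac14)$-approximates
the size of an $H$-join with probability $2/3$ needs $\Omega(S_H(m,L)/p)$
bits, on inputs with $O(m)$ values, $O(m)$ pairs and size at least $L$. If
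$H$ is a core, the same holds for approximating $\#H$.
\end{enumerate}
\end{theorem}

For many patterns the optimum has a closed form and two passes attain it.
Write $\Gamma(I)$ for the set of neighbors of $I\subseteq V_H$. Call $H$
\emph{expanding} if $|\Gamma(I)|>|I|$ for every nonempty independent set $I$.
Such a graph has $\rho(H)=k/2$.

\begin{theorem}\label{thm:expanding}
If $H$ is expanding, then a $2$-pass turnstile algorithm
$(1\pm\epsilon)$-approximates $\#H$ with high probability using
$m^{(k+1)/4}L^{-1/2}\cdot\poly(\log n,1/\epsilon)$ bits.
\end{theorem}

\begin{corollary}\label{cor:explicit}
Let $H$ be a core. Up to $\poly(\log n,1/\epsilon)$ factors, the
constant-pass space complexity of approximating $\#H$ is
\begin{enumerate}
\item $\min\{m,\ m^{\rho(H)}/L\}$ if $H$ is not expanding;
\item $\min\{m,\ m^{(k+1)/4}/\sqrt L,\ m^{k/2}/L\}$ if $H$ is expanding and
contains a triangle or a nonempty independent set $I$ with
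$|\Gamma(I)|=|I|+1$.
\end{enumerate}
In both cases two passes suffice.
\end{corollary}

The second case contains all cliques and all odd cycles. For these, sublinear
space becomes possible once the count exceeds $m^{(k-3)/2}$, while the earlier
bound needs $m^{(k-2)/2}$ when $k\ge 4$. For $\#K_4=m$ the answer is
$m^{3/4}$.

We point out two limitations. First, for uncolored copies of a pattern that is
not a core, $S_H$ is only an upper bound, and for $C_4$ it is not tight.
Second, the algorithm of Theorem~\ref{thm:main} may take exponential time,
although its space bound includes all working memory.

\subsection{Our techniques}
We subsample the possible images of each vertex $v$ of $H$ at its own rate
$p_v$, where the rates multiply to about $1/L$. Then relation $uv$ shrinks to
about $mp_up_v$ pairs. We show that the count can be recovered from few such
subsamples, all chosen in advance. Unequal vertex rates were used in
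streams in~\cite{KP17,LNP26a}. The closest result is the reduction of
Censor-Hillel, Even and Vassilevska Williams~\cite{CEV25}, which extends
\cite{DLM22} and queries subinstances of this same measure in order to save
running time. To preserve passes we need a non-adaptive reduction. We obtain
one by iterating threshold sampling~\cite{DLT05} in the manner of precision
sampling~\cite{AKO11}.

It remains to evaluate a join whose relations have given sizes. Small
relations are stored. Two large relations $e$ and $f$ can encode set
disjointness along a flow from $e$ to $f$ in $H$. Conversely, we show that a
small maximum flow forces a small interface between $e$ and $f$. Such flows,
and the rounding of their duals against a submodular function, are due to
Marx~\cite{Mar13}, who loses a constant factor for hypergraphs. For us that
factor would be in the exponent, and we prove that for graphs there is no loss.

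The last difficulty is that the interfaces of different pairs may cross, while
an algorithm has to compress a single relation. We view the join as a tensor
and use entanglement entropy, which is symmetric and submodular, to uncross
them. In effect this bounds an approximate slice rank by partition
ranks~\cite{Nas20}. Entanglement entropy was connected to these ranks by
Christandl, Vrana and Zuiddam~\cite{CVZ23}. Our greedy compression was
suggested by Derksen's description of the $G$-stable rank through norms of
flattenings~\cite{Der22}.

Theorem~\ref{thm:two} has a separate, direct proof. It starts from the
decomposition into stars and odd cycles and the degree threshold $\sqrt m$
used in~\cite{AKK19,FGP20,FP22}, and removes their neighbor-sampling step.

\subsection{Other related work}
Kallaugher, Kapralov and Price~\cite{KKP18} determined the sketching
complexity of subgraph counting in bounded-degree graphs. Recent work also
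treats streams with repeated edges~\cite{CCG26}, finding a single copy of a
pattern~\cite{STTW26}, and graphs of low degeneracy~\cite{LNP26b}.

\section{Preliminaries}
\paragraph{Graphs.} A fractional edge cover of $H$ gives nonnegative weights
to the edges so that each vertex is incident to weight at least $1$. The least
total weight is $\rho(H)$. By duality and half-integrality~\cite{NT74},
\begin{equation}\label{eq:rho}
\rho(H)=\max\Bigl\{\sum_v x_v: x\ge0,\ x_u+x_v\le1\ \forall uv\in E_H\Bigr\}
=\frac k2+\frac12\max_I\bigl(|I|-|\Gamma(I)|\bigr),
\end{equation}
where $I$ ranges over all independent sets, including $\emptyset$. An
\emph{embedding} is an injective homomorphism from $H$ to $G$. There are
$|\mathrm{Aut}(H)|\cdot\#H$ of them. Constants may depend on $H$.

\begin{lemma}[see \cite{AKK19}]\label{lem:decomp}
$V_H$ is covered by vertex-disjoint odd cycles and stars of $H$ whose
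fractional edge-cover numbers sum to $\rho(H)$. A cycle of length $\ell$
contributes $\ell/2$, and a star with $j$ petals contributes $j$.
\end{lemma}

By~\eqref{eq:rho}, the programs of Definition~\ref{def:S} are feasible. Every
path meets $e$, and it meets weight at least $1$ of every fractional edge
cover. Hence $S_H(m,L)\le\min\{m,m^{\rho(H)}/L\}$. The value of each program
is attained at a vertex of its dual polyhedron, which does not depend on $m$
or $L$. Therefore
\begin{equation}\label{eq:lip}
S_H(Km,L/K)\le K^{O(1)}S_H(m,L)\qquad\text{for all }K\ge1 .
\end{equation}

\paragraph{Submodular functions.} A \emph{polymatroid} is a monotone
submodular set function $h$ with $h(\emptyset)=0$. The entropy of subsets of a
family of random variables is one. For a nonnegative integer vector $b$ let
$\hat h(b)=\sum_{j\ge1}h(\{v:b(v)\ge j\})$. This Lov\'asz extension is
subadditive~\cite{Lov83}.

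\begin{lemma}[Queyranne \cite{Que98}]\label{lem:pendant}
Let $h$ be submodular on a set $B$ with $|B|\ge2$, and let
$h(A)=h(B\setminus A)$ for all $A$. Then there are distinct $e,f\in B$ such
that $h(\{e\})\le h(A)$ whenever $e\in A$ and $f\notin A$.
\end{lemma}

\paragraph{Tensors.} Let $\psi$ be a real tensor whose factors are indexed by
$B$, with Euclidean norm $\|\psi\|$. For $A\subseteq B$, the \emph{flattening
at $A$} is $\psi$ read as a matrix, with rows indexed by the factors in $A$
and columns by the others. If $\|\psi\|=1$, the squared singular values of
this matrix form a probability distribution. Its Shannon entropy is the
\emph{entanglement entropy} $\ent(A)$. Clearly $\ent(A)=\ent(B\setminus A)$.
The strong subadditivity theorem of Lieb and Ruskai~\cite{LR73} says that
$\ent$ is submodular.

\paragraph{Streaming algorithms.} Streams have length $\poly(n)$. We assume
$2\le m\le n^2$ and $1/n\le\epsilon<1$, since for smaller $\epsilon$ the input
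can be stored. ``With high probability'' means with probability at least
$1-n^{-C}$ for any desired constant $C$. We use \emph{sparse recovery}: an
integer vector with $\poly(n)$ coordinates, entries bounded by $\poly(n)$ and
at most $N$ nonzero entries can be recovered from a turnstile stream
deterministically in $O(N\log n)$ bits, by maintaining its Reed--Solomon
syndrome. We also use the following tail bound.

\begin{lemma}[Bellare and Rompel \cite{BR94}]\label{lem:tail}
Let $t\ge4$ be even, and let $X$ be a sum of $t$-wise independent
$[0,1]$-valued variables with $\E X=\mu$. Then
$\Pr[|X-\mu|\ge A]\le8((t\mu+t^2)/A^2)^{t/2}$ for all $A>0$.
\end{lemma}

\section{Transformation}
In this section we reduce approximate counting to an exact problem, without
adding any passes.

\begin{definition}
Let $N=(N_g)_{g\in E_H}$ with all $N_g\ge1$. In the problem $\WJ(N)$, a
turnstile stream defines vectors $R_g\in\mathbb Z^{[n]^2}$ with entries
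bounded by $\poly(n)$ and $|\supp R_g|\le N_g$. The task is to compute
\[
\sum_{\phi\in[n]^k}\ \prod_{g\in E_H}R_g(\phi(g)).
\]
We call $N$ an \emph{$(m,L)$-profile} if there are $x_v\ge0$ with
$\sum_vx_v\ge\log L$ and $\log N_{uv}=\log m-x_u-x_v$ for all $uv\in E_H$.
\end{definition}

\begin{theorem}\label{thm:transform}
There is $K=\poly(\log n,1/\epsilon)$ with the following property. Suppose
that $\WJ(N)$ has a deterministic $p$-pass algorithm with $s\ge1$ bits for
every $(Km,L/K)$-profile $N$. Then $\#H$ and the size of an $H$-join can be
$(1\pm\epsilon)$-approximated with high probability in $p$ turnstile passes
and $s\cdot\poly(\log n,1/\epsilon)$ bits.
\end{theorem}

We first describe the estimator. Let $\CC\subseteq[n]^k$ be the set of tuples
of a join, and let $T=|\CC|$. For a prefix $a\in[n]^j$, let $c(a)$ be the
number of tuples of $\CC$ that extend $a$. Let $t=\Theta(\log n)$ be even and
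large enough, let $M$ be the least power of two with $M\ge n$, and set
\[
\delta=\frac{\epsilon}{8k},\qquad\beta=\frac{4t}{\delta}+1,\qquad
\gamma=\frac\delta\beta,\qquad\lambda=\frac{1+\delta}{1-\delta}.
\]
Draw independent hash functions $U_1,\dots,U_k:[n]\to\{1/M,2/M,\dots,1\}$,
each uniform and $t$-wise independent. Given $\tau>0$, let
$\tau(a)=\tau\prod_{i\le j}(\gamma U_i(a_i))$ for $a\in[n]^j$. Let
$F(x,u,\tau)$ be $\max\{x,\tau\}$ if $x\ge\tau u$, and $0$ otherwise. It is
nondecreasing in $x$. Define $\hat c(a)=c(a)$ for $j=k$, and
\[
\hat c(a)=\sum_{v\in[n]}F\bigl(\hat c(av),\,U_{j+1}(v),\,\tau(a)\bigr)
\qquad\text{for }j<k.
\]

\begin{lemma}\label{lem:estimator}
With high probability $|\hat c(\emptyset)-T|\le(\lambda^k-1)T+\beta\tau$.
Moreover, $\hat c(\emptyset)$ is determined by the hash functions and the
tuples $\phi\in\CC$ with $\prod_iU_i(\phi_i)\le\gamma^{1-k}/\tau$.
\end{lemma}
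\begin{proof}
The second claim holds because every other tuple contributes $0$ at level
$j=k-1$.

Fix $x_1,\dots,x_n\ge0$ and $\tau'>0$. We claim that with high probability
\begin{equation}\label{eq:threshold}
\Bigl|\sum_vF(x_v,U_i(v),\tau')-\sum_vx_v\Bigr|\le\delta\sum_vx_v+\beta\tau'.
\end{equation}
A term with $x_v\ge\tau'$ equals $x_v$. Every other term is $\tau'$ times an
indicator whose mean lies in $[x_v/\tau'-1/M,\ x_v/\tau']$. So the total bias
is at most $\tau'$. Lemma~\ref{lem:tail} with $A=\delta\mu+4t/\delta$ gives
\eqref{eq:threshold}, with failure probability at most $8^{1-t/2}$.

For $a\in[n]^j$ with $j<k$, put
\[
x^+_v=\frac{\lambda^{k-j-1}c(av)}{1-\delta},\qquad
x^-_v=\frac{c(av)}{\lambda^{k-j-1}(1+\delta)}.
\]
These numbers are deterministic, and $\tau(a)$ is independent of $U_{j+1}$.
By a union bound, we may assume~\eqref{eq:threshold} for $x^+$ and $x^-$, with
$i=j+1$ and $\tau'=\tau(a)$, for every $a$. We show by downward induction on
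$j$ that
\[
\lambda^{j-k}c(a)-\beta\tau(a)\le\hat c(a)\le\lambda^{k-j}c(a)+\beta\tau(a).
\]
This is trivial for $j=k$. For $j<k$, write $\theta_v=\tau(a)U_{j+1}(v)$. Then
$\beta\tau(av)=\delta\theta_v$, so the induction hypothesis reads
\[
(1+\delta)x^-_v-\delta\theta_v\le\hat c(av)\le(1-\delta)x^+_v+\delta\theta_v.
\]
If $\hat c(av)\ge\theta_v$, this gives $\hat c(av)\le x^+_v$. If
$x^-_v\ge\theta_v$, it gives $\hat c(av)\ge x^-_v$. Hence the $v$-th term of
$\hat c(a)$ lies between the values of $F$ at $x^-_v$ and at $x^+_v$. Summing
and applying~\eqref{eq:threshold} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transform}]
We first estimate the size $T$ of a join within $\epsilon\max\{T,L\}$, without
assuming $T\ge L$.

\emph{Boxes.} For $\pi\in\{1,1/2,1/4,\dots,1/M\}^k$, the \emph{box} $\pi$ is
the subinstance in which coordinate $i$ is restricted to the values $v$ with
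$U_i(v)\le\pi_i$. Let $K$ be the larger of $(2/\gamma)^k$ and $20(|E_H|+1)$
times the number of boxes. By Markov's inequality, with probability at least
$0.95$ every box $\pi$ contains
\begin{equation}\label{eq:markov}
\text{at most }N_{uv}:=Km\pi_u\pi_v\text{ pairs of each }R_{uv},
\quad\text{and at most }KT\textstyle\prod_i\pi_i\text{ tuples of }\CC.
\end{equation}
Assume this. (If it fails, the run counts as a failure, and we stop any
subroutine that exceeds its resources.)

\emph{Listing a box.} Consider a box with $\prod_i\pi_i\le K/L$. If some
$N_{uv}<1$, it contains no tuple. Otherwise $N$ is a $(Km,L/K)$-profile, with
$x_v=\log(1/\pi_v)$. Fix a prime $q\in(n^k,2n^k]$ and a generator $\omega$ of
$\mathbb F_q^*$. The labels
$\alpha_\phi=\prod_i\omega^{n^{i-1}(\phi_i-1)}$ are distinct. Each power sum
$\sum_\phi\alpha_\phi^j$ over the tuples of the box is the residue modulo $q$
of an instance of $\WJ(N)$. Indeed, the factor of coordinate $i$, written as
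an integer below $q$, can be absorbed into one relation incident to $i$. We
compute these sums for $j=0,\dots,K^2$. The sum for $j=0$ is the exact number
of tuples. If that is at most $K^2$, Newton's identities give the polynomial
$\prod_\phi(X-\alpha_\phi)$ and hence the list of tuples. All these instances
are fixed before the stream is read, so they share the same $p$ passes.

\emph{The estimate.} Consider the guesses $L'=L,2L,4L,\dots$, up to the first
one that is at least $n^k$. Take the smallest guess for which all boxes with
$\prod_i\pi_i\le K/L'$ have been listed. By~\eqref{eq:markov}, every guess
$L'\ge T$ qualifies, so $L'\le2\max\{T,L\}$. Put $\tau=\gamma L'$. Rounding
each $U_i(\phi_i)$ up to a power of two shows that every tuple needed in
Lemma~\ref{lem:estimator} lies in a listed box. So we can compute
$\hat c(\emptyset)$. With high probability the lemma holds for all guesses at
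once, and then the error is at most
$(\lambda^k-1)T+\delta L'\le\epsilon\max\{T,L\}$. The median of $O(\log n)$
parallel runs is correct with high probability.

\emph{Uncolored copies.} We use color coding~\cite{AYZ95}. Let $k'\in[k,2k)$
be a power of two, and let $\chi:[n]\to[k']$ be uniform and $k$-wise
independent. Let $R_{uv}$ consist of the adjacent pairs colored $(u,v)$. If
there are $Z\ge L$ embeddings, the size of this join lies in $[0,Z]$ and has
mean $Z/k'^k$. Estimate it as above, with $\epsilon/(2k'^k)$ in place of
$\epsilon$, for $O(\epsilon^{-2}\log n)$ independent colorings in parallel. By
Hoeffding's inequality, $k'^k$ times the average is $(1\pm\epsilon)Z$ with
high probability.
\end{proof}

\section{Subgraph counting in two passes}
\subsection{Arbitrary subgraphs}
\begin{proof}[Proof of Theorem~\ref{thm:two}]
Round $m$ up to a power of four. Call a vertex of $G$ \emph{heavy} if its
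degree exceeds $\sqrt m$, and \emph{light} otherwise. Fix a decomposition as in
Lemma~\ref{lem:decomp}. The \emph{type} of an embedding records, for each odd
cycle, the first vertex of the cycle that has a heavy image, or that there is
none. There are $O(1)$ types. We count the embeddings of each type in parallel.

Fix a type. Split each cycle that has a recorded vertex into that vertex and a
perfect matching of the remaining path, whose edges we treat as stars. This
partitions $V_H$ into \emph{blocks}: stars, single vertices with a heavy image,
and cycles with only light images. Put $\rho(Q)=1/2$ for a single vertex $Q$.
Then $\sum_Q\rho(Q)=\rho(H)$.

\emph{One trial.} An \emph{edge sample} contains each ordered pair of adjacent
vertices with probability $1/m$, pairwise independently. Its expected size is
at most $2$, and at most $3$ given that it contains a particular pair. For each
block $Q$, independently, we declare some maps $\alpha:Q\to[n]$ to be
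\emph{hits} and give them weights $W_Q(\alpha)$. All other maps have weight $0$.
\begin{itemize}
\item \textbf{Star} with center $c$ and $j$ petals. Take an independent edge
sample $F_v$ for each petal $v$. A hit is a map with
$(\alpha(c),\alpha(v))\in F_v$ for all $v$. Its weight is $m^j$.
\item \textbf{Single vertex.} Take one edge sample $F$. A hit is a vertex
$\alpha$ that is the first entry of $i\ge1$ pairs of $F$. Its weight is
$im/\dg(\alpha)$ if $\alpha$ is heavy, and $0$ otherwise.
\item \textbf{Cycle} of length $\ell$. For each $v\in Q$ take an independent
set $V_v$ that contains each vertex of $G$ with probability $1/\sqrt m$,
pairwise independently. For each edge $uv$ of the cycle, sample all adjacent
pairs in $V_u\times V_v$. A hit is a homomorphism with $\alpha(v)\in V_v$ for
all $v$. Its weight is $m^{\ell/2}$ if all its images are light, and $0$
otherwise.
\end{itemize}
Each block samples $O(1)$ pairs in expectation, and these determine its hits.
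Each block also has $O(1)$ hits in expectation. For a cycle this holds because
the adjacency matrix $A$ of $G$ satisfies
$\tr A^\ell\le(\tr A^2)^{\ell/2}\le(2m)^{\ell/2}$. Call $\phi\in[n]^k$ a
\emph{candidate} if its restriction to every block is a hit. By independence,
there are $O(1)$ candidates in expectation. The trial returns
\[
X=\sum_{\phi\text{ embedding of the fixed type}}\ \prod_QW_Q(\phi|_Q).
\]

\emph{Moments.} If $\alpha=\phi|_Q$ for an embedding $\phi$ of the fixed type,
then $\E W_Q(\alpha)=1$. So $\E X$ is the number of such embeddings. We claim
that also
\begin{equation}\label{eq:second}
\E\Bigl[W_Q(\alpha)\sum_{\alpha'}W_Q(\alpha')\Bigr]=O(m^{\rho(Q)}).
\end{equation}
For a star, the left side is at most $(3m)^j$. For a single vertex,
$\sum_{\alpha'}W_Q(\alpha')\le\sqrt m\,|F|$, so it is at most $3\sqrt m$. For a
cycle, consider the homomorphisms $\alpha'$ with light images that agree with
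$\alpha$ exactly on a given set of $i$ positions. There are at most
$2m^{(\ell-i)/2}$ of them: walk around the cycle from one of these positions,
or from an arbitrary edge if $i=0$. Given that $\alpha$ is a hit, each of them
is a hit with probability $m^{-(\ell-i)/2}$. This proves~\eqref{eq:second}.
Multiplying over the blocks gives $\E X^2=O(m^{\rho(H)}\E X)$.

\emph{Implementation.} Run $t=\Theta(m^{\rho(H)}/(\epsilon^2L))$ independent
trials for each type. By Chebyshev's inequality, the sum over the types of the
average value of $X$ is within a factor $1\pm\epsilon$ of the number of
embeddings with probability $0.9$. By Markov's inequality, with probability
$0.9$ all trials together have $O(t)$ sampled pairs and $O(t)$ candidates.
Pass~1 obtains the sampled pairs, tagged by trial and sample, from a single
sparse recovery sketch. Pass~2 computes all degrees and adjacencies within each
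candidate. This determines every $X$. Including the hash functions, the space
is $O(t\log n)$ bits. We return the median of $O(\log n)$ parallel runs.
\end{proof}

\subsection{Expanding subgraphs}
For $z\in\mathbb R^{V_H}$ write $z(uv)=z_u+z_v$, and call $z$ \emph{feasible}
if $z(g)\ge0$ for all edges $g$. For each vertex $v$, let $v'$ be a neighbor
that minimizes $z_{v'}$. Put
\[
z^*(ab)=z_a+z_b+\min\{0,\ z_{a'}+z_{b'}\}.
\]

\begin{lemma}\label{lem:expanding}
Let $H$ be expanding, and let $z$ be feasible with all $z_v\le1/2$. Then
$z^*(e)+z(f)\le\frac12+\sum_vz_v$ for all distinct edges $e,f$.
\end{lemma}
\begin{proof}
Feasibility gives $|z_v|\le1/2$. For $\theta\in(0,1/2)$, let $\zeta_v$ be the
sign of $z_v$ if $|z_v|>\theta$, and $0$ otherwise. This rounding is odd and
monotone. So $\zeta$ is feasible, $v'$ still minimizes $\zeta$ among the
neighbors of $v$, and a sum of two coordinates never takes the opposite sign.
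Hence $z$ and $z^*(e)$ are the integrals of $\zeta$ and $\zeta^*(e)$ over
$\theta$. It suffices to show
\[
\zeta^*(e)+\zeta(f)\le1+\sum_v\zeta_v .
\]
If no entry of $\zeta$ is $-1$, this holds because $e$ and $f$ share at most
one vertex.

Otherwise we use the following fact: a feasible vector in $\{-1,0,1\}^{V_H}$
with a negative entry has sum at least $1$. Indeed, its negative entries form
an independent set $I$, it equals $1$ on $\Gamma(I)$, and $|\Gamma(I)|>|I|$.
As $\zeta(f)\le2$, it is enough to lower the sum of $\zeta$ by at least
$\zeta^*(e)$ while keeping it feasible. Let $e=ab$. If $\zeta_{a'}=-1$, then
$\zeta_a=1$ and $\zeta^*(e)\le\zeta_b+\zeta_{b'}$, and we lower $\zeta_b$ to
$-\zeta_{b'}$. The case $\zeta_{b'}=-1$ is symmetric. In the remaining case all
neighbors of $a$ and of $b$ are nonnegative, and we lower $\zeta_a$ and
$\zeta_b$ to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expanding}]
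By Theorem~\ref{thm:transform}, it suffices to solve $\WJ(N)$ in two passes and
$O(m^{(k+1)/4}L^{-1/2}\log n)$ bits for an $(m,L)$-profile $N$, where now $L>0$
is arbitrary. Put $z_v=\frac12-x_v/\log m$, so that $N_g=m^{z(g)}$. Let
$s=\frac12(\frac12+\sum_vz_v)$. Then $m^s\le m^{(k+1)/4}L^{-1/2}$. Pass~1
recovers every relation with $z(g)\le s$.

If some edge $e$ has $z^*(e)>s$, then by Lemma~\ref{lem:expanding} all other
relations have been recovered. The answer is then a known linear function of
$R_e$, which pass~2 evaluates.

Otherwise every relation $ab$ that has not been recovered satisfies
$z(aa')+z(bb')\le s$. Both terms are nonnegative, so the relations $aa'$ and
$bb'$ have been recovered. They confine $\phi_a$ and $\phi_b$ to known sets of
sizes at most $m^{z(aa')}$ and $m^{z(bb')}$. Pass~2 keeps a counter for each of
the at most $m^s$ remaining entries of $R_{ab}$. After that the sum can be
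computed from memory.
\end{proof}

\section{Subgraph counting in optimal space}
For $N=(N_g)_{g\in E_H}$ with all $N_g\ge1$, let
\[
\flow(N)=\max_{e\ne f}\ \max\Bigl\{\sum_{P\in\PP_{ef}}w_P:\ w\ge0,\
\sum_{P\text{ meets }g}w_P\le\log N_g\ \text{ for all }g\in E_H\Bigr\}.
\]

\begin{theorem}\label{thm:join}
$\WJ(N)$ can be solved deterministically in at most $|E_H|$ passes using
$2^{\flow(N)}\poly(\log n)$ bits.
\end{theorem}

For an $(m,L)$-profile we have $2^{\flow(N)}\le S_H(m,L)$ by definition. So
Theorems~\ref{thm:transform} and~\ref{thm:join}, together with~\eqref{eq:lip},
give the first part of Theorem~\ref{thm:main}.

For the rest of this section let $S=2^{\flow(N)}$ and $E_0=\{g:N_g\le S\}$.
Suppose that $B\subseteq E_H\setminus E_0$, and that we are given real vectors
$R_g$ for all $g\notin B$, with $|\supp R_g|\le N_g$ for $g\in E_0$. The other
given vectors are arbitrary. Define a tensor with one factor
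$\mathbb R^{[n]^2}$ for each $e\in B$ by
\[
\TT_B=\sum_{\phi\in[n]^k}\ \prod_{g\notin B}R_g(\phi(g))\
\bigotimes_{e\in B}\mathbf 1_{\phi(e)},
\]
where $\mathbf 1_a$ is a standard basis vector. The value of the join is
$\langle\TT_B,\bigotimes_{e\in B}R_e\rangle$.

\subsection{Separating two relations}
The next lemma rounds a fractional separator without loss.

\begin{lemma}\label{lem:sweep}
Let the edges of a graph have nonnegative integer weights $y_g$, and let
$Y_v=\sum_{g\ni v}y_g$. Let $l_v$ be integers such that
$l_v+y_{uv}\le l_u+Y_u$ for every ordered pair $u,v$ of adjacent vertices. Put
$I_v=\{l_v+1,\dots,l_v+Y_v\}$ and $C_\theta=\{v:\theta\in I_v\}$. Then every
polymatroid $h$ on the vertices satisfies
\[
\sum_{\theta\in\mathbb Z}h(C_\theta)\le\sum_gy_g\,h(g).
\]
\end{lemma}
\begin{proof}
Orient each edge $u\to v$ so that $l_u\le l_v$, breaking ties arbitrarily. Call
it \emph{active} at the times $l_v+1,\dots,l_v+y_{uv}$, which lie in
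$I_u\cap I_v$. The right side is the sum of $h(g)$ over all times and all edges
active at that time. If $u$ has $d\ge1$ active out-edges at some time, leading
to $v_1,\dots,v_d$, then by submodularity
\[
\sum_ih(\{u,v_i\})\ge h(\{u,v_1,\dots,v_d\})+(d-1)h(\{u\}).
\]
Call $\{u,v_1,\dots,v_d\}$ a \emph{star} of that time. Let $a_\theta(v)$ be the
number of stars of time $\theta$ that contain $v$, and let
$\sigma_v=Y_v-\sum_\theta a_\theta(v)\ge0$. Summing the last inequality gives
\begin{equation}\label{eq:stars}
\sum_gy_gh(g)\ge\sum_{\text{all stars }A}h(A)+\sum_v\sigma_vh(\{v\}).
\end{equation}

Now run a queue at each vertex, with arrivals $a_\theta$ and one departure per
step. Formally, start from $b=0$ before the first arrival, and put
\[
D_\theta=\supp(b_{\theta-1}+a_\theta),\qquad
b_\theta=b_{\theta-1}+a_\theta-\mathbf 1_{D_\theta}.
\]
By subadditivity of $\hat h$,
\[
\hat h(b_{\theta-1})+\sum_{\text{stars }A\text{ of time }\theta}h(A)
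\ \ge\ \hat h(b_{\theta-1}+a_\theta)=h(D_\theta)+\hat h(b_\theta).
\]
All queues are eventually empty. So $\sum_\theta h(D_\theta)\le\sum_Ah(A)$, and
$v$ lies in exactly $Y_v-\sigma_v$ of the sets $D_\theta$.

We claim that $D_\theta\subseteq C_\theta$. All arrivals at $v$ happen during
$I_v$, so we must show that its queue is empty at the end of $I_v$. If
$v\in D_\theta$ for all $\theta\in I_v$, then there are $Y_v$ departures and at
most $Y_v$ arrivals, and we are done. Otherwise $v\notin D_\theta$ for some
$\theta\in I_v$. At that time the queue is empty and no in-edge of $v$ is
active. All in-edges of $v$ start their activity at time $l_v+1$, so none is
active later. From then on $v$ lies in at most one star per step, namely its
own, and the queue stays empty. This proves the claim.

Thus $v$ lies in $C_\theta\setminus D_\theta$ for exactly $\sigma_v$ values of
$\theta$. Hence
$\sum_\theta h(C_\theta)\le\sum_\theta h(D_\theta)+\sum_v\sigma_vh(\{v\})$, and
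\eqref{eq:stars} finishes the proof.
\end{proof}

We regard a tensor power $\TT_B^{\otimes t}$ as a tensor with factors indexed by
$B$, by grouping the $t$ copies of each factor.

\begin{lemma}\label{lem:chain}
For distinct $e,f\in B$ there are sets
$\{e\}\subseteq B_1\subseteq\dots\subseteq B_\Lambda\subseteq B\setminus\{f\}$
with the following property. For every $t\ge1$ we can write
$\TT_B^{\otimes t}=\sum_{\theta=1}^\Lambda\TT_\theta$, where the flattening of
$\TT_\theta$ at $B_\theta$ has rank at most $S^t$.
\end{lemma}
\begin{proof}
\emph{A fractional separator.} In the flow program for $e,f$, keep only the
constraints for $g\in E_0$. The value is still at most $\log S$. Otherwise we
could scale a solution down to a value above $\log S$ but at most
$\min_{g\notin E_0}\log N_g$, and it would satisfy all the original
constraints. Take an optimal vertex of the dual program. It is rational. After
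clearing denominators, we get an integer $\Lambda\ge1$ and integers $y_g\ge0$,
zero outside $E_0$, with
\begin{equation}\label{eq:dual}
\sum_gy_g\log N_g\le\Lambda\log S,\qquad
y(P):=\sum_{g:\,P\text{ meets }g}y_g\ge\Lambda\quad\text{for all }P\in\PP_{ef}.
\end{equation}

\emph{Nested cuts.} Let $r_v$ be the minimum of $y(P)$ over the paths $P$ from
an endpoint of $e$ to $v$, and let $l_v=r_v-Y_v$, where $Y_v=\sum_{g\ni v}y_g$.
Outside the component of $e$, put $l_v=r_v=\infty$. Then $l_v=0$ for $v\in e$,
and $r_v\ge\Lambda$ for $v\in f$. For an edge $uv$, a path to $u$ either
contains $v$ or can be extended to $v$ at a cost of at most $Y_v-y_{uv}$. Hence
$l_v+y_{uv}\le r_u$, and Lemma~\ref{lem:sweep} applies to the component of $e$.
For $\theta\in[\Lambda]$ let
\[
A_\theta=\{v:l_v<\theta\},\qquad A'_\theta=\{v:r_v\ge\theta\},\qquad
C_\theta=A_\theta\cap A'_\theta .
\]
Every edge lies inside $A_\theta$ or inside $A'_\theta$: if $l_v\ge\theta$, then
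$v$ and all its neighbors are in $A'_\theta$. Also $e\subseteq A_\theta$ and
$f\subseteq A'_\theta$. Let $B_\theta$ be the set of edges of
$B\setminus\{f\}$ that lie inside $A_\theta$. These sets are nested, and all
edges of $B\setminus B_\theta$ lie inside $A'_\theta$.

\emph{Covering the tuples.} The tensor $\TT_B^{\otimes t}$ is given by the same
formula as $\TT_B$, with values in $[n]^t$ and vectors $R_g^{\otimes t}$. Let
$\mathcal J$ be the set of maps $\phi:V_H\to[n]^t$ with
$\phi(g)\in\supp R_g^{\otimes t}$ for all $g\in E_0$. Only these maps
contribute, and we may assume that there is one. Let $\Phi\subseteq\mathcal J$ be
a maximal set in which any two members differ on each of
$C_1,\dots,C_\Lambda$. Let $h(A)$ be the entropy of $\phi|_A$ for a uniform
$\phi\in\Phi$. Then $h(C_\theta)=\log|\Phi|$ for all $\theta\in[\Lambda]$, and
$h(g)\le t\log N_g$ for $g\in E_0$. Lemma~\ref{lem:sweep} and~\eqref{eq:dual}
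give $|\Phi|\le S^t$.

Let $X_\theta=\{\phi|_{C_\theta}:\phi\in\Phi\}$. By maximality, every
$\phi\in\mathcal J$ has $\phi|_{C_\theta}\in X_\theta$ for some $\theta$. Let
$\TT_\theta$ be the part of the sum defining $\TT_B^{\otimes t}$ in which
$\theta$ is the first such index. Fix the value $\phi|_{C_\theta}\in X_\theta$.
The conditions for earlier indices involve only vertices of $A_\theta$. So each
summand is a function of $\phi|_{A_\theta}$, which includes the factors in
$B_\theta$, times a function of $\phi|_{A'_\theta}$, which includes the factors
in $B\setminus B_\theta$. The sum over the remaining coordinates therefore has
rank at most one at $B_\theta$. There are at most $S^t$ values in $X_\theta$.
\end{proof}

\subsection{Isolating one relation}
\begin{lemma}\label{lem:direction}
Let $|B|\ge2$, let $M_e$ $(e\in B)$ be arbitrary real $n^2\times n^2$ matrices,
and let $\psi=(\bigotimes_eM_e)\TT_B$. For some $e\in B$, the flattening of
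$\psi$ at $\{e\}$ has a squared singular value of at least $\|\psi\|^2/S$.
\end{lemma}
\begin{proof}
We may assume $\|\psi\|=1$. Let $e,f$ be the pair that Lemma~\ref{lem:pendant}
gives for $\ent$, and let $B_1,\dots,B_\Lambda$ be the sets of
Lemma~\ref{lem:chain}. It suffices to show $\ent(B_\theta)\le\log S$ for some
$\theta$. Then $\ent(\{e\})\le\log S$, and a distribution of entropy at most
$\log S$ has an atom of mass at least $1/S$.

Linear maps on single factors do not increase the rank of a flattening. So
$\psi^{\otimes t}=\sum_\theta\psi_\theta$, where $\psi_\theta$ has rank at most
$S^t$ at $B_\theta$. We define orthogonal projections $P_\theta$ in turn, and
put $Q_\theta=I-P_\theta$. The projection $P_\theta$ acts on the factors in
$B_\theta$. It projects onto the column space of the flattening at $B_\theta$ of
$Q_{\theta-1}\cdots Q_1\psi_\theta$. The earlier $Q_i$ act within $B_\theta$, so
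this space has dimension at most $S^t$. By construction,
$Q_\Lambda\cdots Q_1\psi^{\otimes t}=0$. Telescoping gives
\[
\psi^{\otimes t}=\sum_\theta Q_\Lambda\cdots Q_{\theta+1}P_\theta\,\psi^{\otimes t},
\qquad\text{and so}\qquad1\le\sum_\theta\|P_\theta\,\psi^{\otimes t}\|.
\]

Suppose that $\ent(B_\theta)>\log S'$ for some $S'>S$. The squared singular
values of $\psi^{\otimes t}$ at $B_\theta$ form the $t$-fold product of a
distribution of entropy $\ent(B_\theta)$. By the law of large numbers, the atoms
larger than $S'^{-t}$ have total mass $o(1)$ as $t\to\infty$. Now
$\|P_\theta\psi^{\otimes t}\|^2$ is at most the sum of the $\lfloor S^t\rfloor$
largest atoms, which is at most $o(1)+(S/S')^t$ and tends to $0$. Since
$\Lambda$ does not depend on $t$, this cannot happen for every $\theta$.
\end{proof}

\subsection{The streaming algorithm}
\begin{proof}[Proof of Theorem~\ref{thm:join}]
If $S\ge n^2$ we store the input, so assume $S<n^2$. If $E_0\ne\emptyset$, the
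first pass recovers the relations in $E_0$.

We then call a recursive procedure with $B=E_H\setminus E_0$. It is given vectors
$R_g$ $(g\notin B)$ of norm $\poly(n)$, which include the recovered ones and are
determined by the memory contents. It computes
$\langle\TT_B,\bigotimes_{e\in B}R_e\rangle$ in at most $|B|$ passes, up to an
additive error $\eta$ for any prescribed constant $\eta>0$. Taking $\eta<1/2$ at
the top and rounding gives the exact answer. If $B=\emptyset$, no pass is needed.
If $|B|=1$, one pass evaluates the linear function, with its coefficients rounded
to $O(\log n)$ bits. Let $|B|\ge2$.

\emph{Choosing the measurements.} Start with $M_e=I$ for all $e\in B$, and write
$\psi=(\bigotimes_eM_e)\TT_B$ for the current matrices. While $\psi\ne0$, one
step finds $e\in B$ and a vector $u$ with $\|u\|\le1$ and $O(\log n)$-bit entries
such that
\begin{equation}\label{eq:step}
\|\Psi_e^\top u\|^2\ge\|\psi\|^2/(4S),
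\end{equation}
where $\Psi_e$ is the flattening of $\psi$ at $\{e\}$. It then replaces $M_e$ by
$(I-uu^\top)M_e$.

We find $u$ by the power method. Let $\varrho_e=\Psi_e\Psi_e^\top$ have largest
eigenvalue $\mu_e$, and let $j=\lceil\log n\rceil$. If $\mu_e>0$, some nonzero
column of $\varrho_e^{\,j}$ has Rayleigh quotient at least
\[
\frac{\tr\varrho_e^{2j+1}}{\tr\varrho_e^{2j}}
\ge\Bigl(\frac{\tr\varrho_e^{2j}}{n^2}\Bigr)^{1/(2j)}\ge\frac{\mu_e}2 ,
\]
by the power mean inequality. Take the column with the largest quotient over all
$e$, normalize it, and round its entries toward zero with total Euclidean error
at most $1/8$. With $\mu=\max_e\mu_e$, the result satisfies
$\|\Psi_e^\top u\|\ge\sqrt{\mu/2}-\sqrt\mu/8\ge\sqrt\mu/2$.
Lemma~\ref{lem:direction} now gives~\eqref{eq:step}.

A step lowers $\|\psi\|^2$ by
$(2-\|u\|^2)\|\Psi_e^\top u\|^2\ge\|\psi\|^2/(4S)$. Initially
$\|\psi\|\le\poly(n)$. So after $O(S\log n)$ steps, $\|\psi\|\le n^{-c}$ for any
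desired constant $c$. Each step subtracts a matrix $uv^\top$ from $M_e$, where
$v=M_e^\top u$. At the end, therefore,
\[
M_e^\top=I-\sum_iv_iu_i^\top,
\]
where $i$ ranges over the steps that chose $e$. Also $M_e$ has operator norm at
most $1$.

\emph{One pass.} Maintain the $O(S\log n)$ numbers $\langle u_i,R_e\rangle$, each
of $O(\log n)$ bits. They determine
\[
\tilde R_e=\sum_iv_i\langle u_i,R_e\rangle=R_e-M_e^\top R_e ,
\]
which has norm at most $2\|R_e\|$. By multilinearity,
\[
\Bigl\langle\psi,\bigotimes_{e\in B}R_e\Bigr\rangle
=\Bigl\langle\TT_B,\bigotimes_{e\in B}(R_e-\tilde R_e)\Bigr\rangle
=\sum_{J\subseteq B}(-1)^{|J|}\Bigl\langle\TT_B,\
\bigotimes_{e\in J}\tilde R_e\otimes\bigotimes_{e\in B\setminus J}R_e\Bigr\rangle .
\]
The left side is at most $\eta/2$ in absolute value if $c$ is large enough. The
term $J=\emptyset$ is the one we want. Every other term is an instance of the
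same problem for the smaller set $B\setminus J$, with $\tilde R_e$ as the given
vector for $e\in J$. These vectors may be dense, which is allowed because
$J\cap E_0=\emptyset$. We evaluate these terms recursively and in parallel, each
with error $\eta/2^{|B|+1}$. This takes at most $|B|-1$ further passes. In total
there are $O(1)$ calls and at most $|E_H|$ passes.

\emph{Working memory.} We store only the recovered relations and the counters.
The objects $\TT_B$, $M_e$, $u_i$, $v_i$ and $\tilde R_e$ are never written down,
and any bit of them is recomputed when it is needed. Since each $u_i$ has
$O(\log n)$-bit entries, all these objects have exact binary descriptions of
length $\poly(n)$. Each step, and each construction of $\TT_B$ or $\tilde R_e$,
consists of integer arithmetic, comparisons and matrix powering. So it is
computable in $\poly(\log n)$ space given access to the bits of its input. We
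compose $O(S\log n)$ such maps in total, which takes $S\cdot\poly(\log n)$ space.
\end{proof}

\section{Lower bounds}
We use the fact that set disjointness on a universe of size $D$ has randomized
communication complexity $\Omega(D)$~\cite{KS92,Raz92}. The instance is a product
construction as in~\cite{AGM08}, with additional coordinates that are carried
along paths, in the spirit of~\cite{Mar13}.

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Let $e,f,x,w$ be optimal in Definition~\ref{def:S}. Introduce an index
$i_v\in[\lceil2^{x_v}\rceil]$ for each vertex $v$, and an index
$j_P\in[\lceil2^{w_P}\rceil]$ for each $P\in\PP_{ef}$. The values available to
$v$ are the tuples $(i_v,(j_P)_{P\ni v})$. For an edge $uv$, let $R_{uv}$ consist
of the pairs of values that agree on $j_P$ for every $P$ containing both $u$ and
$v$. Then
\[
|R_{uv}|=\lceil2^{x_u}\rceil\lceil2^{x_v}\rceil
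\prod_{P\text{ meets }uv}\lceil2^{w_P}\rceil=O(m),
\]
and so there are also $O(m)$ values.

Let $\mathcal U$ be the set of all vectors $j=(j_P)_P$. Then
$|\mathcal U|\ge S_H(m,L)$. Every path meets $e$ and $f$, so each pair of $R_e$
or $R_f$ determines a vector of $\mathcal U$. Alice holds
$X\subseteq\mathcal U$ and keeps only the pairs of $R_e$ whose vector is in $X$.
Bob holds $Y\subseteq\mathcal U$ and does the same with $R_f$. In a tuple of the
join, all vertices of a path $P$ agree on $j_P$. So the size of the join is
exactly
\[
|X\cap Y|\cdot T_0,\qquad\text{where }T_0=\prod_v\lceil2^{x_v}\rceil\ge L.
\]
The players put one fixed element into both sets, and encode a disjointness
instance on the other elements. The size is $T_0$ if their sets are disjoint and
at least $2T_0$ otherwise. Alice streams all relations other than $R_f$, and Bob
streams $R_f$. A $p$-pass $(1\pm\frac14)$-approximation with $s$ bits thus solves
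disjointness with $O(ps)$ bits of communication. Hence $s=\Omega(S_H(m,L)/p)$.

Now let $H$ be a core. Make the value sets of different vertices disjoint, and
let $G$ be the graph formed by all the relations. Sending each value to its
vertex is a homomorphism $\chi:G\to H$. For an embedding $\phi$, the map
$\chi\circ\phi$ is an automorphism of $H$. So every copy of $H$ in $G$ is the
image of exactly one embedding with $\chi\circ\phi=\mathrm{id}$. Hence $\#H$
equals the size of the join.
\end{proof}

By~\eqref{eq:lip}, the constant in ``$O(m)$ pairs'' changes $S_H$ only by a
constant factor. So the two parts of Theorem~\ref{thm:main} match.

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
The upper bounds follow from Theorems~\ref{thm:two} and~\ref{thm:expanding}, or by
storing the graph. For the lower bounds we give feasible solutions to
Definition~\ref{def:S}, in units of $\log m$. Put $r=\rho(H)-\log_mL\ge0$.

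A core with at least two edges has minimum degree at least two, since a leaf or
an isolated edge could be folded onto another edge. So every single vertex $v$ is
a path that meets two distinct edges. Suppose that $y\ge0$ satisfies
$y_a+y_b\le1$ on all edges, and that $y_v\ge s$ and
$\sum_ay_a-s\ge\rho(H)-r$. Then $x=y-s\mathbf 1_v$ and $w_{\{v\}}=s$ form a
feasible solution of value $s$. For an independent set $I$ and
$\delta\in[0,\frac12]$, let $y^{I,\delta}$ be $\frac12+\delta$ on $I$,
$\frac12-\delta$ on $\Gamma(I)$, and $\frac12$ elsewhere.

If $H$ is not expanding, some nonempty $I$ attains the maximum
in~\eqref{eq:rho}. Take $y=y^{I,1/2}$, $v\in I$ and $s=\min\{1,r\}$.

Let $H$ be expanding, so that $\rho(H)=k/2$. We need the value
$\min\{1,\ r/2+1/4,\ r\}$. If $r\le\frac12$, take $y\equiv\frac12$ and $s=r$.
Otherwise let $\delta=\min\{\frac12,\ r/2-\frac14\}$, so that the required value
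is $\frac12+\delta$. If $|\Gamma(I)|=|I|+1$, take $y=y^{I,\delta}$, $v\in I$ and
$s=\frac12+\delta$. If $H$ has a triangle $abc$, take $e=ab$ and $f=ac$, and set
\[
w_{\{a\}}=\tfrac12,\qquad w_{bc}=\delta,\qquad x_a=0,\qquad
x_b=x_c=\tfrac12-\delta,
\]
with $x_v=\frac12$ for all other vertices. In both cases all edge constraints
hold, and $\sum_vx_v=\frac k2-\frac12-2\delta\ge\rho(H)-r$.
\end{proof}

\section{Conclusion}
We showed that two passes suffice to count any subgraph in
$\tilde O(m^{\rho(H)}/(\epsilon^2L))$ space. We also determined the constant-pass
space complexity, up to $\poly(\log n,1/\epsilon)$ factors, for every join of
binary relations and for every pattern that is a core. For cliques and odd
cycles, the optimum is reached in two passes.

Three questions remain. What is the optimal space for uncolored copies of a
pattern that is not a core? How many passes are needed to reach $S_H(m,L)$ in
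general, and can it be reached in polynomial time? Is there a similar
characterization for relations of higher arity, where our proof of
Lemma~\ref{lem:sweep} does not apply?

\begin{thebibliography}{KMPV19}
\bibitem[AGM08]{AGM08} A. Atserias, M. Grohe, D. Marx. Size bounds and query
plans for relational joins. FOCS 2008.
\bibitem[AKK19]{AKK19} S. Assadi, M. Kapralov, S. Khanna. A simple sublinear-time
algorithm for counting arbitrary subgraphs via edge sampling. ITCS 2019.
\bibitem[AKO11]{AKO11} A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms
via precision sampling. FOCS 2011.
\bibitem[AYZ95]{AYZ95} N. Alon, R. Yuster, U. Zwick. Color-coding. J. ACM, 1995.
\bibitem[BC17]{BC17} S. K. Bera, A. Chakrabarti. Towards tighter space bounds for
counting triangles and other substructures in graph streams. STACS 2017.
\bibitem[BOV13]{BOV13} V. Braverman, R. Ostrovsky, D. Vilenchik. How hard is
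counting triangles in the streaming model? ICALP 2013.
\bibitem[BR94]{BR94} M. Bellare, J. Rompel. Randomness-efficient oblivious
sampling. FOCS 1994.
\bibitem[CCG+26]{CCG26} S. Chakraborty, D. Chanda, A. Ghosh, A. Pavan, C. Trehan,
N. V. Vinodchandran. Counting triangles in graph streams with repeatable and
forgettable edges. arXiv:2609.19943.
\bibitem[CEV25]{CEV25} K. Censor-Hillel, T. Even, V. Vassilevska Williams.
Output-sensitive approximate counting via a measure-bounded hyperedge oracle, or:
How asymmetry helps estimate $k$-clique counts faster. arXiv:2503.21655.
\bibitem[CVZ23]{CVZ23} M. Christandl, P. Vrana, J. Zuiddam. Universal points in
the asymptotic spectrum of tensors. J. Amer. Math. Soc., 2023.
\bibitem[Der22]{Der22} H. Derksen. The $G$-stable rank for tensors and the cap
set problem. Algebra \& Number Theory, 2022.
\bibitem[DLM22]{DLM22} H. Dell, J. Lapinskas, K. Meeks. Approximately counting and
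sampling small witnesses using a colorful decision oracle. SIAM J. Comput., 2022.
\bibitem[DLT05]{DLT05} N. Duffield, C. Lund, M. Thorup. Learn more, sample less:
control of volume and variance in network measurement. IEEE Trans. Inf. Theory,
2005.
\bibitem[FGP20]{FGP20} H. Fichtenberger, M. Gao, P. Peng. Sampling arbitrary
subgraphs exactly uniformly in sublinear time. ICALP 2020.
\bibitem[FP22]{FP22} H. Fichtenberger, P. Peng. Approximately counting subgraphs
in data streams. PODS 2022. arXiv:2203.14225.
\bibitem[HN04]{HN04} P. Hell, J. Ne\v{s}et\v{r}il. Graphs and Homomorphisms.
Oxford University Press, 2004.
\bibitem[KKP18]{KKP18} J. Kallaugher, M. Kapralov, E. Price. The sketching
complexity of graph and hypergraph counting. FOCS 2018.
\bibitem[KMPV19]{KMPV19} J. Kallaugher, A. McGregor, E. Price, S. Vorotnikova. The
complexity of counting cycles in the adjacency list streaming model. PODS 2019.
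\bibitem[KMSS12]{KMSS12} D. M. Kane, K. Mehlhorn, T. Sauerwald, H. Sun. Counting
arbitrary subgraphs in data streams. ICALP 2012.
\bibitem[KP17]{KP17} J. Kallaugher, E. Price. A hybrid sampling scheme for
triangle counting. SODA 2017.
\bibitem[KS92]{KS92} B. Kalyanasundaram, G. Schnitger. The probabilistic
communication complexity of set intersection. SIAM J. Discrete Math., 1992.
\bibitem[LNP26a]{LNP26a} S. L\"uderssen, S. Neumann, P. Peng. Near-optimal
four-cycle counting in graph streams. arXiv:2604.00828.
\bibitem[LNP26b]{LNP26b} S. L\"uderssen, S. Neumann, P. Peng. Four-cycle counting
in low-degeneracy graph streams. arXiv:2606.17732.
\bibitem[Lov83]{Lov83} L. Lov\'asz. Submodular functions and convexity. In
Mathematical Programming: The State of the Art, 1983.
\bibitem[LR73]{LR73} E. H. Lieb, M. B. Ruskai. Proof of the strong subadditivity
of quantum-mechanical entropy. J. Math. Phys., 1973.
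\bibitem[Mar13]{Mar13} D. Marx. Tractable hypergraph properties for constraint
satisfaction and conjunctive queries. J. ACM, 2013.
\bibitem[MV20]{MV20} A. McGregor, S. Vorotnikova. Triangle and four cycle counting
in the data stream model. PODS 2020.
\bibitem[MVV16]{MVV16} A. McGregor, S. Vorotnikova, H. T. Vu. Better algorithms
for counting triangles in data streams. PODS 2016.
\bibitem[Nas20]{Nas20} E. Naslund. The partition rank of a tensor and $k$-right
corners in $\mathbb F_q^n$. J. Combin. Theory Ser. A, 2020.
\bibitem[NT74]{NT74} G. L. Nemhauser, L. E. Trotter. Properties of vertex packing
and independence system polyhedra. Math. Programming, 1974.
\bibitem[Que98]{Que98} M. Queyranne. Minimizing symmetric submodular functions.
Math. Programming, 1998.
\bibitem[Raz92]{Raz92} A. A. Razborov. On the distributional complexity of
disjointness. Theoret. Comput. Sci., 1992.
\bibitem[STTW26]{STTW26} Y.-S. Shih, M.-T. Tsai, Y.-C. Tsai, Y.-S. Wu. Space
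complexity dichotomies for subgraph finding problems in the streaming model.
arXiv:2602.08002.
\end{thebibliography}
\end{document}
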